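\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\aeq}{\operatorname{acl}^{\rm eq}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ind}{\downarrow}
\newcommand{\mon}{\mathfrak C}
\newcommand{\KK}{\mathbf K}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{An $\aleph_0$-categorical stable $T$ for which $T_\sigma$ has no model companion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

For a complete countable theory $T$, let $T_\sigma$ be the theory of the pairs $(M,\sigma)$ in which $M\models T$ and $\sigma$ is an automorphism of $M$. In forming $T_\sigma$ we first name every formula of $T$ by a predicate, so that extensions of models of $T_\sigma$ are elementary in the language of $T$.

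Baldwin and Shelah \cite{BS} set out to explain why $T_\sigma$ can lack a model companion when $T$ is stable. In the examples they discuss, the size or the multiplicity of a definable set varies undefinably with its parameters. This cannot happen in an $\aleph_0$-categorical theory. They call the general cause of failure an obstruction, and they end by asking whether an $\aleph_0$-categorical theory can have one. Read through their main theorem, the question is whether $T_\sigma$ can lack a model companion when $T$ is both stable and $\aleph_0$-categorical.

We show that it can (Theorem~\ref{main}), even in a language with one unary function and one binary relation. Stable cannot be improved to superstable here. The example also shows that the criterion of \cite{BS} misses a cause of failure. With the definition given there, no $\aleph_0$-categorical stable theory has obstructions (Proposition~\ref{noobs}), so their absence does not imply that a model companion exists. Our references to \cite{BS}, and this last remark, concern the arXiv version.

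The theory we build is new in a second respect: it is $\aleph_0$-categorical, stable and not CM-trivial (Theorem~\ref{ample}). CM-triviality is the restriction on forking that Hrushovski \cite{Hr93} found in his amalgamation constructions. Stable theories that violate it without interpreting a group were constructed in \cite{BP,Ev}, but they are not $\aleph_0$-categorical. It is a hypothesis in the theorems of Evans and Wagner \cite{EW} and Palac\'\i n \cite{Pa} on $\aleph_0$-categorical simple theories, and Palac\'\i n notes that all the known such theories satisfy it. To our knowledge ours is the first that does not.

We borrow several ideas. Hrushovski's pseudoplane \cite{Hr88} supplies the way to bound closures, using a weight very close to rational numbers, and the outline of the stability proof; see \cite{Wa,BBHS} for accounts. Herwig \cite{He} used infinitely many relations of small weight. Naming the pieces of a forbidden configuration is a familiar device \cite{HN}. A predimension that counts flags, and so is not submodular, occurs in work of M\"uller and Tent \cite{MT}. The final compactness argument, applied to a shift, follows the pattern of Kikyo and Shelah \cite{KS}. The main new step is in Section~\ref{closed}. There we construct a sequence of predimensions, each submodular on the closed sets of the one before.

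\section{Example}

This section describes the configuration behind the construction. It is only motivation; the proofs start in the next section.

Consider a directed graph in which each point $x$ has a label $\pi x$. Let $a_i=\sigma^i(a_0)$, for $i\in\mathbb Z$, be distinct labels, and try to solve
\begin{equation}\label{eq}
\pi x=a_0\ \wedge\ x\to\sigma x,
\end{equation}
where $\to$ is the edge relation. A solution gives a path along all the $a_i$. Suppose that for every $m$ we can arrange that there is no path along $a_0\ldots a_m$, while all shorter stretches of labels look as they do in a model where (\ref{eq}) is solved. If the relevant types are stationary, (\ref{eq}) becomes solvable over an ultraproduct of structures over which it is unsolvable. Then there is no model companion. Since the defect is spread over $m+1$ labels, it does not immediately conflict with $\aleph_0$-categoricity.

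To amalgamate such graphs, each point must record the sequences of labels along which a path from it may continue. We call these records promises. They propagate: if $x\to y$ and $y$ promises $a_1\ldots a_n$, then $x$ promises $a_0\ldots a_n$. So amalgamation cannot be free, and the predimension must not charge for a promise that is explained by a neighbour. Accordingly we charge for the Euler characteristic of the graph of points that lie along a given sequence of labels.

Finally, the weight of a point will exceed the cost of an edge by exactly the sum of these charges over all lengths. This balance leaves just enough room for an infinite path. It also makes a finite stretch of the path algebraic over its ends and labels, so that no further records are needed.

\section{Preliminaries}

We define the finite structures and their predimensions.

\begin{definition}\rm
A {\em system} consists of disjoint sets of {\em labels} and {\em points}, a map $\pi$ from points to labels, a loopless directed graph $\to$ on the points, and the following data.

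Certain sequences $a_0\ldots a_n$ of distinct labels are {\em words}; this one has {\em length} $n$. Every label is a word of length $0$, and every segment (consecutive subsequence) of a word is a word. Some words of positive length are {\em blocked}. There are relations $R$ and $L$ between points and words. We require (S1) and (S2) for $R$, and their mirror images, with words and edges reversed, for $L$.
\begin{enumerate}
\item[(S1)] If $R(x,v)$, then $v$ begins with $\pi x$, and $R(x,v')$ for each initial segment $v'$ of $v$. Always $R(x,\pi x)$.
\item[(S2)] If $x\to y$, $R(y,v)$ and $(\pi x)v$ is a word, then $R(x,(\pi x)v)$.
\end{enumerate}
For a word $w=a_0\ldots a_n$, the graph $G_w$ has as vertices of {\em level} $i$ the points $x$ with $L(x,a_0\ldots a_i)$ and $R(x,a_i\ldots a_n)$. Its edges are the edges $x\to y$ that go up by one level. We also require:
\begin{enumerate}
\item[(S3)] If $w$ is blocked, then $G_w$ is empty.
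\end{enumerate}
\end{definition}

We use separate relation symbols for each length, and let $\pi$ fix the labels. A {\em subsystem} is a subset closed under $\pi$. As the letters of a word are distinct, there are only finitely many systems of each finite size. We write $w\subseteq X$ if all letters of $w$ are in $X$.

A {\em promise} is a true instance $R(x,v)$ or $L(x,v)$ with $v$ of positive length; its length is that of $v$. In (S2) we call $y$ a {\em witness} for the promise $R(x,(\pi x)v)$, and similarly for $L$. A promise is {\em open in} $X$ if it has no witness in $X$. The next facts are immediate from (S1) and (S2).

\begin{fact}\label{basic}
Let $w=a_0\ldots a_n$ be a word.
\begin{enumerate}
\item If $x\in G_w$ has level $i<n$, the witnesses for $R(x,a_i\ldots a_n)$ are exactly the out-neighbours of $x$ in $G_w$. The mirror statement holds for $L$.
\item If $u$ is a segment of $w$, every vertex of $G_w$ with label in $u$ is in $G_u$.
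\item A directed path whose labels spell $w$ lies in $G_w$.
\end{enumerate}
\end{fact}

Put $\gamma_0=1$. We fix positive rationals $\eta_k,\gamma_k$ for $k\ge1$, and write
\[
\lambda=\sum_{k\ge1}\gamma_k,\qquad \mu_k=\sum_{j>k}(\eta_j+\gamma_j),\qquad n_k=\lfloor k/4\rfloor .
\]
They are to satisfy the following conditions.
\begin{enumerate}
\item[(W1)] $\eta_k\le100^{-k}$ and $\mu_{k-1}\le\frac32\eta_k$.
\item[(W2)] $\gamma_k\le\eta_k(\gamma_{k-1}/12)^{k+5}$.
\item[(W3)] For each $n\ge1$ there are a positive integer $q_n$ and a real $\tau_n$, with $0<\tau_n\le2^{-nq_n-1}$, such that $q_n\lambda+\tau_n$ and all $q_n\eta_k,q_n\gamma_k$ with $k<4n$ are integers.
\end{enumerate}
For (W1) and (W2), choose $\eta_1,\gamma_1,\eta_2,\ldots$ in turn, each small enough. For (W3), at $k=4n$ first choose a rational $r>0$ small enough to serve as $\gamma_k$. Let $q_n$ be a common denominator of $r$ and the earlier terms, and put $\varepsilon=2^{-nq_n-1}/q_n$ and $\gamma_k=r-\varepsilon$. Keep the later terms so small that $\mu_k<\varepsilon$. Then $\tau_n=q_n(\varepsilon-\sum_{j>k}\gamma_j)$ works.

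\begin{definition}\rm
Let $X$ be a finite subsystem of some system. Let $e(X)$ be its number of edges and $\nu_k(X)$ its number of words of length $k$. For any word $w$, let $G_w[X]$ be the subgraph of $G_w$ induced on $X$, and let $\chi_w(X)$ be its number of vertices minus its number of edges. Let $\theta_n(X)$ be the sum of $\chi_w(X)$ over the words $w\subseteq X$ of length $n$. Define
\begin{align*}
\delta_0(X)&=(1+\mu_0)|X|-e(X),\\
\delta_k(X)&=\delta_{k-1}(X)-\eta_k\bigl(|X|+\nu_k(X)\bigr)-\gamma_k\theta_{n_k}(X),\\
\delta(X)&=\lim_k\delta_k(X)=(1+\lambda)|X|-e(X)-\sum_{k\ge1}\bigl(\eta_k\nu_k(X)+\gamma_k\theta_{n_k}(X)\bigr).
\end{align*}
These depend only on $X$. We write $\delta_k(X/Y)$ for $\delta_k(X)-\delta_k(Y)$, and likewise for $\delta$.
\end{definition}

\section{Closed Sets}\label{closed}

The functions $\delta_k$ need not be submodular on arbitrary subsystems. In this section we find the sets on which they are. We work inside a finite system $B$.

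\begin{definition}\label{defclosed}\rm
Every subsystem is {\em $(-1)$-closed}. For $k\ge0$, $Y$ is {\em $k$-closed} if it is $(k-1)$-closed and $\delta_k(X/Y)>0$ for every $(k-1)$-closed $X\supsetneq Y$. It is {\em closed} if it is $k$-closed for all $k$. The least $k$-closed set containing $S$, once known to exist, is $\cl_k(S)$.
\end{definition}

\begin{notation}\rm
The {\em $k$-items} of a subsystem $Z$ are its elements, its edges, its words of length between $1$ and $k$, and its promises of length at most $n_k$ that are open in $Z$. Suppose $Y_1,Y_2\subseteq Z$ are subsystems, and let $Y_0=Y_1\cap Y_2$. An element, edge, word or promise of $Z$ is {\em new} if it is contained in neither $Y_1$ nor $Y_2$. Let $E$ be the number of new elements and $N_k$ the number of new $k$-items. For a function $g$ put
\[
\Delta g=g(Z)-g(Y_1)-g(Y_2)+g(Y_0).
\]
\end{notation}

\begin{proposition}\label{stage}
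Let $k\ge0$ and suppose $\emptyset$ is $(k-1)$-closed.
\begin{enumerate}
\item If $Y_1,Y_2$ are $(k-1)$-closed and $Z\supseteq Y_1\cup Y_2$ is any subsystem, then $\Delta\delta_k\le3E-\gamma_kN_k$. If $k\ge1$, then moreover
\begin{equation}\label{master}
\Delta\delta_k\le(1-\tfrac{\eta_k}{12})\Delta\delta_{k-1}-\tfrac34\eta_kE-\gamma_kN_k .
\end{equation}
\item Intersections of $k$-closed sets are $k$-closed, and $\cl_k(S)$ minimizes $\delta_k$ among the $(k-1)$-closed supersets of $S$. If $Y_1,Y_2$ are $k$-closed and $Z=\cl_k(Y_1\cup Y_2)$, then $\Delta\delta_k\le0$. A subset of a $k$-closed set $C$ is $k$-closed in $C$ if and only if it is $k$-closed in $B$.
\item If $Y$ is $k$-closed, then $\delta_k(\cl_k(Y\cup S)/Y)\le3|S|$. If also $k\ge1$, then $\cl_{k-1}(Y\cup S)$ has at most $3|S|/\gamma_k$ $k$-items not contained in $Y$.
\item Let $Y$ be $k$-closed, $x\in Y$, $y\notin Y$ and $x\to y$. Suppose $R(y,v)$ for a word $v\subseteq Y$ of length at least $n_k$. Then $x\to y$ is the only edge between $y$ and $Y$, the set $Y\cup\{y\}$ is $(k-1)$-closed, and $\delta_k(Y\cup\{y\}/Y)\le\mu_k$. The mirror statement also holds.
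\end{enumerate}
\end{proposition}

The proof is by induction on $k$, through two lemmas. If $z\in G_w\setminus Y$, a {\em link} from $z$ to $Y$ is a directed path in $G_w$ which has $z$ as one end, first or last, and whose other end is its only vertex in $Y$.

\begin{lemma}\label{link}
Assume Proposition~\ref{stage} for $k\le2n$. Suppose $\emptyset$ and $Y$ are $2n$-closed, and $w\subseteq Y$ is a word of length at most $n$. Then each vertex of $G_w\setminus Y$ has at most one link to $Y$.
\end{lemma}

Proof. Suppose there are two, and traverse both starting from $Y$. The {\em room} of a vertex on either path is the number of levels of $G_w$ beyond it in the direction of travel. Outside $Y$ the room is at most $n-1$, and it drops by one at each step. Add the vertices of the two paths to $Y$ in order of decreasing room, skipping any already present.

We claim that the current set is $(2q+2)$-closed when we reach room $q$. At most two vertices have room $q$. Each is adjacent to the current set and satisfies $R$ or $L$ for the segment of $w$ of length $q$ ahead of it. Since $n_{2q+2}\le q$, part 4 of the proposition applies to them in turn and leaves a $2q$-closed set. This proves the claim.

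Part 4 also shows that each added vertex has exactly one edge to the set before it. Contracting $Y$ to a vertex therefore turns the union of the two links into a tree, which is impossible. \qed

The next lemma is the heart of the construction. It bounds the failure of submodularity at stage $k$ by quantities that were charged at earlier stages.

\begin{lemma}\label{key}
Let $k\ge1$ and $n=n_k$, and assume Proposition~\ref{stage} below $k$. Suppose $\emptyset,Y_1,Y_2$ are $(k-1)$-closed and $Z\supseteq Y_1\cup Y_2$ is a subsystem. Let $U$ be the number of new promises of length $n$ that are open in $Z$. Then
\[
\Delta\theta_n\ge U-KN_{k-1},\qquad\text{where }K=(12/\gamma_{k-1})^{k+4}-1 .
\]
\end{lemma}

Proof. If $n=0$, then $U=0$ and $\Delta\theta_0$ is the number of new points. So let $n\ge1$. Then $k-2\ge2n$, and Lemma~\ref{link} applies to all $(k-2)$-closed sets. In this proof $w$ ranges over words of length $n$, and {\em item} means $(k-1)$-item. Thus words of length $n$ and open promises of length less than $n$ are items. Put $N=N_{k-1}$ and $H=\lceil3/\gamma_{k-1}\rceil$. Part 3 of the proposition gives:
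\begin{quote}
$(*)$ If $Y$ is $(k-1)$-closed, then $\cl_{k-2}(Y\cup S)$ has at most $H|S|$ items not contained in $Y$.
\end{quote}

Suppose one letter of $w$ has been chosen as {\em pivot}. The {\em tail} of an edge of $G_w$ is its end farther from the level of the pivot, and the other end is its {\em head}. A {\em sink} of $G_w[V]$ is a non-isolated vertex that is the tail of no edge of $G_w[V]$. If a sink lies below the pivot level, it has an incoming edge, so its level is not $0$. Similarly, a sink above the pivot level does not have level $n$. By Fact~\ref{basic}(1):
\begin{quote}
$(**)$ A sink of $G_w[V]$ either has the pivot as its label, or carries a promise of length less than $n$ which is open in $V$ and whose word contains the pivot.
\end{quote}

\begin{claim}\label{c1}
Let $Y$ be $(k-1)$-closed and $V\supseteq Y$ a subsystem. Suppose that, for some pivot, $G_w[V]$ has $s$ sinks and $I$ isolated vertices outside $Y$. Then
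\[
\chi_w(V)-\chi_w(Y)\ge I-H(s+|w\setminus Y|).
\]
\end{claim}

Let $X$ be the $(k-2)$-closure of $Y$, the letters of $w$ and these sinks. From any non-isolated vertex of $G_w[V]$ we can move from tails to heads until we reach $X$. Hence an edge of $G_w[V]$ cannot have its tail in $X$ and its head outside $X$, since the head would have two links to $X$. Likewise, two edges cannot share a tail outside $X$. So the edges not contained in $X$ inject into the non-isolated vertices outside $X$. By $(*)$, at most $H(s+|w\setminus Y|)$ edges are contained in $X$ but not in $Y$. The claim follows.

\begin{claim}\label{c2}
Let $Y$ be $(k-1)$-closed and $w\not\subseteq Y$. If $G_w[Y]$ has $I$ isolated vertices, then $\chi_w(Y)\ge I-H(H+1)(n+1)$.
\end{claim}

Take a pivot outside $Y$, and let $X=\cl_{k-2}(Y\cup w)$. Each sink $x$ of $G_w[Y]$ carries a promise as in $(**)$. Either this promise is open in $X$, or an edge joins $x$ to $X\setminus Y$. In both cases we obtain an item of $X$ not contained in $Y$, and the item determines $x$. So there are at most $H(n+1)$ sinks. Now apply Claim~\ref{c1} to the pair $\emptyset\subseteq Y$.

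\medskip
We return to the lemma. For $w\subseteq Z$, let $c_w$ be the contribution of $w$ to $\Delta\theta_n$. Let $I_w$ be the number of isolated vertices $x$ of $G_w[Z]$ such that $w\cup\{x\}$ is contained in neither $Y_1$ nor $Y_2$. A new open promise $R(x,w)$ or $L(x,w)$ makes $x$ such a vertex, so $\sum I_w\ge U$. We compare $c_w$ with $I_w$ in three cases.

{\em Case 1: $w\not\subseteq Y_2$.} By $(*)$, any $t$ of these words have between them at least $t/H$ letters outside $Y_2$. By Hall's theorem we can give each a pivot outside $Y_2$, using no letter more than $H$ times. Let $s_w$ be the number of sinks of $G_w[Z]$ outside $Y_1$.

By $(**)$, each such sink is either a new element labelled by the pivot, or carries a promise which is a new item and involves the pivot. This new item determines the sink, and leaves at most $n$ possibilities for the pivot. Hence $\sum s_w\le nHN$.

If $w\subseteq Y_1$, then $c_w=\chi_w(Z)-\chi_w(Y_1)\ge I_w-Hs_w$ by Claim~\ref{c1}. Otherwise $w$ is one of the at most $N$ new words. Adding the inequalities of the two claims, with $Y=Y_1$ and $V=Z$, then gives
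\[
c_w=\chi_w(Z)\ge I_w-Hs_w-H(H+2)(n+1).
\]

{\em Case 2: $w\subseteq Y_2$ and $w\not\subseteq Y_1$.} Exchanging $Y_1$ and $Y_2$, we get $c_w\ge I_w-Hs_w$, where again $\sum s_w\le nHN$.

{\em Case 3: $w\subseteq Y_0$.} Now $c_w$ is the number of new vertices of $G_w[Z]$ minus the number of its new edges. Call a new edge $x\to y$ of $G_w[Z]$ {\em anchored} for $w$ if it lies on a directed path of $G_w$ that meets $Y_0$. By symmetry, say the path meets $Y_0$ at or after $y$. If $x\in Y_i$, then $y\notin Y_i$ and $y$ has two links to $Y_i$, which is impossible. So $x$ is new, and the edge begins the unique link from $x$ to $Y_0$. Thus the anchored edges inject into the new non-isolated vertices.

Next fix a new edge $x\to y$. We count the words $w\subseteq Y_0$ for which it is an edge of $G_w$ but is not anchored. The set $X=\cl_{k-2}(Y_0\cup\{x,y\})$ has at most $2H$ items not contained in $Y_0$. Extend the edge to a maximal directed path in $G_w[X]$. This path avoids $Y_0$. If it stops before level $n$, its last vertex promises the rest of $w$; that promise is open in $X$ and has length less than $n$. The same holds at the other end. The path and these at most two promises determine $w$. So there are at most $(2H+1)^{n+3}$ such words.

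Adding up the three cases,
\[
\Delta\theta_n\ge U-\bigl(2nH^2+H(H+2)(n+1)+(2H+1)^{n+3}\bigr)N .
\]
The coefficient is at most $2(2H+1)^{n+3}\le(3H)^{n+4}-1$, and this is at most $K$ because $H\le4/\gamma_{k-1}$. \qed

Proof of Proposition~\ref{stage}. Assume the proposition below $k$.

1) For $k=0$ we have $\Delta\delta_0=(2+\mu_0)E-N_0$. Let $k\ge1$, and take $U,K$ as in Lemma~\ref{key}. The number of new words of length $k$ is $\Delta\nu_k$, so $N_k\le N_{k-1}+\Delta\nu_k+U$. Since $\gamma_k\le\eta_k$, the lemma gives
\[
\Delta\delta_k\le\Delta\delta_{k-1}-\eta_kE-\gamma_kN_k+\gamma_k(K+1)N_{k-1}.
\]
By (W2) and induction,
\[
\gamma_k(K+1)N_{k-1}\le\tfrac{\eta_k}{12}\gamma_{k-1}N_{k-1}\le\tfrac{\eta_k}{12}(3E-\Delta\delta_{k-1}).
\]
This proves (\ref{master}). The first inequality follows, as $\Delta\delta_{k-1}\le3E$.

2) If $Y_1,Y_2$ are $(k-1)$-closed and $Z=\cl_{k-1}(Y_1\cup Y_2)$, then $\Delta\delta_k\le0$. For $k=0$ this holds because $E=0$; for $k\ge1$ use (\ref{master}) and induction. So if $Y$ is $k$-closed and $X\not\subseteq Y$ is $(k-1)$-closed, then
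\begin{equation}\label{cut}
\delta_k(X/X\cap Y)\ge\delta_k(\cl_{k-1}(X\cup Y)/Y)>0 .
\end{equation}
Intersecting $X$ with two $k$-closed sets in turn shows that their intersection is $k$-closed. Intersecting $X$ with $C$ proves the assertion about $C$. Among the $(k-1)$-closed supersets of $S$ that minimize $\delta_k$, a maximal one is $k$-closed. By (\ref{cut}) it lies in every $k$-closed superset of $S$, so it is $\cl_k(S)$. In particular, replacing $Z$ by $\cl_k(Y_1\cup Y_2)$ does not increase $\Delta\delta_k$.

3) For $k=0$, use minimality and $\delta_0(Y\cup S\cup\pi S/Y)\le3|S|$. For $k\ge1$, apply (\ref{master}) with $Y_1=Y_2=Y$ and $Z=\cl_{k-1}(Y\cup S)$. By induction,
\[
0\le\delta_k(Z/Y)\le3|S|-\gamma_kN_k .
\]
Both assertions follow.

4) Put $Y'=Y\cup\{y\}$. For $k=0$, the inequality $\delta_0(Y'/Y)>0$ allows only one edge between $y$ and $Y$, and then $\delta_0(Y'/Y)=\mu_0$. Let $k\ge1$ and $X=\cl_{k-1}(Y')$. By induction and minimality, $\delta_{k-1}(X/Y)\le\mu_{k-1}\le\frac32\eta_k$. By (\ref{master}),
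\[
0<\delta_k(X/Y)\le\tfrac32\eta_k-\tfrac34\eta_k|X\setminus Y| .
\]
Hence $X=Y'$. Since $y$ has only one edge to $Y$, adding $y$ decreases no $\chi_w$. It increases $\chi_w$ when $w$ is the initial segment of $v$ of length $n_k$, for then $y$ is isolated in $G_w[Y']$. So $\delta_k(Y'/Y)\le\mu_{k-1}-\eta_k-\gamma_k=\mu_k$. \qed

Call a finite system {\em sparse} if $\emptyset$ is closed in it. In a sparse system, the $k$-closed sets are the closed sets for all large $k$. So each set $S$ has a closure $\cl(S)$. Passing to the limit, we see that $\delta$ is non-decreasing on closed sets and that $\delta(\cl(S))\le3|S|$. For closed $Y_1,Y_2$ put
\[
\partial(Y_1,Y_2)=\delta(Y_1)+\delta(Y_2)-\delta(Y_1\cap Y_2)-\delta(\cl(Y_1\cup Y_2)).
\]

\begin{lemma}\label{defect}
In a sparse system $\partial(Y_1,Y_2)\ge0$. If $k\ge1$ and $\partial(Y_1,Y_2)<\gamma_k/2$, then $Y_1\cup Y_2$ is $(k-1)$-closed and has no new $k$-items.
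\end{lemma}

Proof. Let $\partial_j$ be $-\Delta\delta_j$ computed with $Z_j=\cl_j(Y_1\cup Y_2)$. Then $\partial_j\ge0$ and $\partial_j$ tends to $\partial(Y_1,Y_2)$. By minimality and (\ref{master}),
\[
\partial_j\ge(1-\tfrac{\eta_j}{12})\partial_{j-1}+\gamma_jN_j,
\]
where $N_j$ is computed in $Z_{j-1}$. Since $\prod_j(1-\eta_j/12)\ge\frac12$, we get $\partial(Y_1,Y_2)\ge\gamma_kN_k/2$. So $N_k=0$. \qed

\section{The Theory}

We now amalgamate sparse systems and study the generic model.

Let $B,C$ be sparse, with $A=B\cap C$ closed in both. Define $B\otimes_AC$ on the set $B\cup C$ as follows. The map $\pi$, the edges, the words and the blocked words are those of $B$ and of $C$. For a word $a_0\ldots a_n$, let $R(x,a_0\ldots a_n)$ hold if there is a path $x=x_0\to\cdots\to x_j$, with $0\le j\le n$ and $\pi x_i=a_i$, such that $R(x_j,a_j\ldots a_n)$ holds in $B$ or in $C$. Define $L$ in the mirror way. These are the least relations that contain those of $B$ and $C$ and satisfy (S1) and (S2).

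\begin{lemma}\label{amalg}
$D=B\otimes_AC$ is a sparse system, in which $B$ and $C$ are closed subsystems.
\end{lemma}

Proof. First we check that no promise is added within $C$; the case of $B$ is symmetric. Consider a path as in the definition, with $x$ and all the $a_i$ in $C$. It cannot leave $C$ and return. Indeed, such an excursion would be a path in $B$, with ends in $A$, spelling a word contained in $A$. This contradicts Fact~\ref{basic}(3) and Lemma~\ref{link}. So if $R(x_j,a_j\ldots a_n)$ holds in $C$, we finish by (S2) in $C$. If it holds in $B$, let $x_i$ be the last vertex of the path in $C$. Then $x_i,a_i,\ldots,a_n\in A$, and $R(x_i,a_i\ldots a_n)$ holds in $B$, hence in $C$. Again (S2) applies.

Next let $w\subseteq C$ be a word with $w\not\subseteq A$, and choose a pivot in $C\setminus A$. Let $x\in B\setminus A$ be a vertex of $G_w$, and let $u$ be the longest segment of $w$ that contains $\pi x$ and lies in $A$. The promise of $x$ on the side of the pivot does not come from $B$ alone, so the path that defines it reaches $A$. Thus $x$ has a link to $A$ in $G_w$, running towards the pivot level. By Fact~\ref{basic}(2) and Lemma~\ref{link}, applied to $u$ in $B$, this is its only link to $A$ within $B$. Consequently:
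\begin{quote}
$(\dagger)$ The edges of $G_w$ that meet $B\setminus A$ are exactly the first edges of these links, one for each vertex of $G_w$ in $B\setminus A$.
\end{quote}
In particular, $G_w$ is empty if $G_w[C]$ is. All this also holds with $B$ and $C$ exchanged. For $w\subseteq A$, the graph $G_w$ is the union of $G_w[B]$ and $G_w[C]$. So $D$ satisfies (S3).

Now let $X\supseteq C$ be a subsystem of $D$ such that $X\cap B$ is $(k-1)$-closed in $B$. We claim that
\begin{equation}\label{add}
\delta_k(X/C)=\delta_k(X\cap B/A).
\end{equation}
Only the terms $\chi_w$ with $w\subseteq X$, $w\not\subseteq A$, of length between $1$ and $n_k$ need attention. If there are any, then $k-1\ge2n_k$. Suppose $w\subseteq C$. The link of a vertex in $X\setminus C$ stays in $X$, since a vertex of it outside $X$ would have two links to $X\cap B$ in $G_u$. So $(\dagger)$ gives $\chi_w(X)=\chi_w(C)$. If instead $w\subseteq B$, the symmetric form of $(\dagger)$ gives $\chi_w(X)=\chi_w(X\cap B)$. This proves (\ref{add}).

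Finally we show by induction on $k$ that $\emptyset,B,C$ are $k$-closed in $D$. Let $X\supsetneq C$ be $(k-1)$-closed. By Proposition~\ref{stage}(2), $X\cap B$ is $(k-1)$-closed in $B$, and it properly contains $A$. So $\delta_k(X/C)>0$ by (\ref{add}). Thus $C$ is $k$-closed, and likewise $B$. As $\emptyset$ is $k$-closed in $C$, it is $k$-closed in $D$. \qed

\begin{definition}\rm
$\KK$ is the class of sparse systems in which the following holds for all $n\ge1$. If $X$ is closed and $\delta(X)<n/2$, then $X$ contains no word of length $n$, and $|X|\le4^{q_n\delta(X)}$.
\end{definition}

\begin{lemma}
If $B,C\in\KK$, then $B\otimes_AC\in\KK$.
\end{lemma}

Proof. Let $X$ be closed in the amalgam, with $\delta(X)<n/2$. The closed sets $X\cap B$ and $X\cap C$ have predimension at most $\delta(X)$, so $X$ has no word of length $n$. We may assume $|X\cap B|\ge|X|/2$ and $X\not\subseteq B$. Then $1\le|X\setminus B|\le|X\cap B|\le2^{nq_n}$. By (W3), the number $q_n\delta(X/X\cap B)$ is an integer minus $\tau_n|X\setminus B|$, and $0<\tau_n|X\setminus B|\le\frac12$. Being non-negative, it is at least $\frac12$. Therefore
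\[
|X|\le2\cdot4^{q_n\delta(X\cap B)}\le4^{q_n\delta(X)} ,
\]
as required. \qed

The class $\KK$ contains $\emptyset$ and the closed subsystems of its members, and it has countably many isomorphism types. The usual Fra\"\i ss\'e construction with closed embeddings gives a countable system $M_0$ with three properties. It is the union of a chain of members of $\KK$, each closed in the next. If $A$ is closed in $B\in\KK$, every closed embedding of $A$ in $M_0$ extends to one of $B$. Every isomorphism between finite closed subsets of $M_0$ extends to an automorphism.

The meaning of `closed' here does not depend on the chain. Definition~\ref{defclosed} makes sense in an infinite system, with $X$ and $Y$ ranging over finite subsystems. Suppose the system is a directed union of sparse systems under closed inclusions. Then Proposition~\ref{stage}(2) and induction show that a finite set is $k$-closed in the union exactly when it is $k$-closed in a member that contains it.

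For the rest of this section $T={\rm Th}(M_0)$, and $\mon$ is a monster model of $T$.

\begin{lemma}
$T$ is $\aleph_0$-categorical.
\end{lemma}

Proof. Since $\delta(\cl(S))\le3|S|$, the definition of $\KK$ bounds $|\cl(S)|$ in terms of $|S|$. There are finitely many systems of each size, so ${\rm Aut}(M_0)$ has finitely many orbits on tuples of each length. \qed

It follows that, for each $m$, being an $m$-element closed set is a definable property. The finite sets so defined in $\mon$ form a directed family as above, so they are its finite closed sets, and $\cl\subseteq\acl$. Call an arbitrary subset of $\mon$ {\em closed} if it contains the closures of its finite subsets. An isomorphism between closed sets preserves finite closed subsets, and so is elementary.

We shall use the following observation, proved by induction on the length of promises. Suppose a system is the union of subsystems $B$ and $C$, and has no new edges, new words or new open promises. Then its promises are generated from those of $B$ and $C$ by (S2), so it is determined by $B$ and $C$. We call such a union {\em canonical}. The amalgam $B\otimes_AC$ is canonical.

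\begin{lemma}
$T$ is stable.
\end{lemma}

Proof. Let $M$ be a model and $b$ a finite tuple. For finite closed $C$ put $d(C)=\delta(\cl(bC)/C)\ge0$. If $C_0\subseteq C$ are finite and closed, then
\begin{equation}\label{mono}
0\le\partial(\cl(bC_0),C)\le d(C_0)-d(C).
\end{equation}
Let $d$ be the infimum of $d(C)$ for $C\subseteq M$. Choose a countable closed $A\subseteq M$ whose finite closed subsets give the same infimum. Enlarging $A$ countably many times, arrange that $B=\cl(bA)$ meets $M$ in $A$.

Let $S\subseteq B\cup M$ be finite and let $k\ge1$. Choose a finite closed $C_0\subseteq A$ with $d(C_0)<d+\gamma_k/2$ and $S\cap B\subseteq\cl(bC_0)$. Let $C=\cl(C_0\cup(S\cap M))$. By (\ref{mono}) and Lemma~\ref{defect}, $\cl(bC_0)\cup C$ is $(k-1)$-closed and has no new $k$-items. For large $k$ we have $\cl_{k-1}(S)=\cl(S)$. As $S$ and $k$ were arbitrary, $B\cup M$ is closed and canonical.

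Thus $\tp(b/M)$ is determined by $A$ and the isomorphism type of $(B,b)$ over $A$. So there are at most $|M|^{\aleph_0}$ types over $M$. \qed

We write $\ind$ for forking independence.

\begin{lemma}\label{fork}
In $\mon$ we have $\acl=\cl$, and types over closed sets are stationary. For finite closed $A\subseteq B,C$, we have $B\ind_AC$ if and only if $B\cap C=A$ and $B\cup C$ is closed and canonical.
\end{lemma}

Proof. Fix finite closed $A\subseteq B$. For each finite closed $C\supseteq A$, amalgamate a copy of $B$ with $C$ over $A$. A closed embedding of $B\otimes_AC$ in $\mon$ over $C$ determines an extension of $\tp(B/A)$ to $C$. If $C\subseteq C'$, then $B\otimes_AC'=(B\otimes_AC)\otimes_CC'$, since both are generated by the same data. So these extensions are compatible, by Lemma~\ref{amalg}.

Their union is a global $A$-invariant type, and hence does not fork over $A$. All global nonforking extensions of a type over $A$ are conjugate over $A$, so it is the only one. This proves the assertions over finite closed sets, including $\acl(A)=A$. Stationarity over arbitrary closed sets follows by finite character. \qed

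Now we realize the example of Section 1. The system $P$ has labels $a_i$ and points $x_i$ for $i\in\mathbb Z$, with $\pi x_i=a_i$ and edges $x_i\to x_{i+1}$. Its words are the sequences $a_ia_{i+1}\ldots a_j$, none of them blocked, and it has every promise that (S1) allows. Let $Q$ be the subsystem of labels. For $m\ge1$, let $Q_m$ be obtained from $Q$ by blocking the words of length $m$.

\begin{lemma}\label{paths}
$P$ and each $Q_m$ embed in $\mon$ as closed sets. A finite subsystem of any of them is closed if its points are consecutive or if it has no points.
\end{lemma}

Proof. Consider the change in $\delta_k$ when one element is added to a finite subsystem. The weight of an element in $\delta_k$ is at least $1+\lambda$. A label occurs in at most $j+1$ words of length $j$, and $\chi_w\le j+1$ for each of them. So adding a label, or a point with no neighbour present, increases $\delta_k$ by at least $1-2\sum_j(j+1)^2\eta_j\ge\frac34$.

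Now add a point with exactly one neighbour present. This raises each $\theta_n$ by at most $1$, since only a word that begins or ends at its label, on the side away from the neighbour, is affected. So $\delta_k$ increases by at least $\lambda-\sum_{1\le j\le k}\gamma_j>0$.

Let $Y$ be a finite subsystem as in the statement. Every finite subsystem $X\supseteq Y$ is reached from $Y$ by such steps, adding the labels first and then the points in order of distance from those of $Y$ (or from left to right). So $Y$ is closed in $X$. Taking $Y=\emptyset$, we also see that $\delta(X)\ge3l/4$ if $X$ has $l$ labels. Its words have length less than $l$, and $|X|\le2l\le4^{3l/4}$. Hence all finite subsystems are in $\KK$, and we can embed along a chain of closed ones. \qed

By Pillay \cite{Pi}, a stable theory fails to be CM-trivial exactly when it is {\em 2-ample}. This means that there are tuples $b_0,b_1,b_2$ and a set $A$ with
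\begin{gather*}
\aeq(Ab_0)\cap\aeq(Ab_1)=\aeq(A),\\
\aeq(Ab_0b_1)\cap\aeq(Ab_0b_2)=\aeq(Ab_0),
\end{gather*}
such that $b_2\ind_{Ab_1}b_0$ but $b_2$ forks with $b_0$ over $A$.

\begin{theorem}\label{ample}
The $\aleph_0$-categorical stable theory $T$ is not CM-trivial.
\end{theorem}

Proof. We first dispose of imaginaries by a standard argument (compare \cite{Yo}). Let $A_1,A_2\subseteq C$ be finite and closed, with $b\ind_{A_i}C$ for $i=1,2$, and put $B_i=\cl(bA_i)$. By Lemma~\ref{fork}, every element, edge, word or open promise of $\cl(bC)$ that is not contained in $C$ lies in both $B_1$ and $B_2$. So $\cl(bC)$ is the canonical union of $B_1\cap B_2$ and $C$, and $b\ind_{A_1\cap A_2}C$.

Now let $e$ be an imaginary, definable over a real tuple $b$. Take $b',b''$ realizing $\tp(b/e)$, with $b,b',b''$ independent over $e$. Then $F=\cl(b')\cap\cl(b'')$ lies in $\aeq(e)$. By the last paragraph $b\ind_Fb'b''$, so $e\in\aeq(F)$. It follows that $\aeq(X)\cap\aeq(Y)=\aeq(X\cap Y)$ for closed $X,Y$.

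Embed $P$ as a closed set. Take $A=\{a_0,a_1\}$ and $(b_0,b_1,b_2)=(x_0,x_1,a_2)$. All the sets involved are closed by Lemma~\ref{paths}, which gives the two equalities. The only relation that involves both $x_0$ and $a_2$ within $Ax_0x_1a_2$ is the promise $R(x_0,a_0a_1a_2)$. It has the witness $x_1$, but is open in $Ax_0a_2$. By Lemma~\ref{fork}, $a_2\ind_{Ax_1}x_0$, while $a_2$ forks with $x_0$ over $A$. \qed

\section{Model Companions}

We come to the main result. We use the fact, due to Lascar \cite{Las} (see \cite[Fact 4.1]{BS}), that for a stable theory the models with an automorphism have the amalgamation property.

\begin{theorem}\label{main}
There is an $\aleph_0$-categorical stable theory $T'$ such that $T'_\sigma$ has no model companion. One can take for $T'$ the theory $T$ of Section 4, or any reduct of it that keeps $\pi$ and $\to$.
\end{theorem}

Proof. Such a reduct is again $\aleph_0$-categorical and stable. Embed $Q_m$ in $\mon$ as a closed set. The shift $a_i\mapsto a_{i+1}$ is an automorphism of $Q_m$, so it is elementary. Extend it to an automorphism $\sigma_m$ of a model $M_m\supseteq Q_m$ of $T$. By (S3) and Fact~\ref{basic}(3), no path in $M_m$ has labels $a_0\ldots a_m$. This is a first order statement about $\pi$ and $\to$. So (\ref{eq}) has no solution in any model of $T'_\sigma$ that extends the reduct of $(M_m,\sigma_m)$.

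Let $(M^*,\sigma^*)$ be a nonprincipal ultraproduct of the $(M_m,\sigma_m)$, with the $a_i$ named. The $a_i$ form a closed subset of $M^*$, because closedness of a finite set is definable. Each of their words is blocked in at most one factor. So they form a closed copy of $Q$, on which $\sigma^*$ is the shift.

Extend this copy to a closed copy of $P$ with $P\ind_QM^*$. The shift of $P$ is elementary and agrees with $\sigma^*$ on $Q$. Since $\tp(P/Q)$ is stationary, the union of the two maps is elementary. It extends to an automorphism of a larger model of $T$, in which $x_0$ solves (\ref{eq}).

Suppose $T'_\sigma$ has a model companion. Extend the reduct of each $(M_m,\sigma_m)$ to a model of it, and take the ultraproduct by the same ultrafilter. The result is a model of the companion which extends the reduct of $(M^*,\sigma^*)$ and has no solution of (\ref{eq}). By amalgamation, it has an extension with a solution. So it is not existentially closed, a contradiction. \qed

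The next observation is surely known. It shows that the theorem is sharp in the stability hierarchy.

\begin{proposition}
If $T$ is $\aleph_0$-categorical and superstable, then $T_\sigma$ has a model companion.
\end{proposition}

Proof. It suffices to show that an ultraproduct $(M,\sigma)$ of existentially closed models is existentially closed. Adding variables, we need only consider a formula $\psi(x,\sigma x,a)$, with $\psi$ in the language of $T$, that has a solution $b$ in an extension. By \cite{Lac}, $T$ is $\omega$-stable. So there is a finite tuple $c\supseteq a$ in $M$ over which $\tp(b/M)$ and $\tp(b,\sigma b/M)$ do not fork and have stationary restrictions.

Let $p_c(x)$ and $q_c(x,y)$ be their global nonforking extensions. Then $q_c$ contains $\psi(x,y,a)$, $p_c(x)$ and $p_{\sigma c}(y)$. This property of $c$ suffices to give a solution in an extension, and it depends only on the isolated type $\tp(c,\sigma c)$. So it holds in almost all factors. These factors contain solutions, and hence so does $(M,\sigma)$. \qed

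It remains to compare Theorem~\ref{main} with the criterion of \cite{BS}. We recall what we need from Definitions 3.3 and 3.5 of that paper. A finite set of formulas $\Delta_1$ and a number $n$ determine bounds $r$ and $m$. For finite $\Delta_2\supseteq\Delta_1$, an obstruction in $(M,\sigma)$ provides a tuple $a$ of length at most $m$, and a finite sequence of triples $(b_i,b_i',c_i)$ of $n$-tuples with $b'_i=\sigma b_i$, such that:
\begin{enumerate}
\item[(i)] The sequence can be prolonged to an infinite $\Delta_2$-indiscernible sequence over $a$, in which the $b_i'$ and the $c_i$ have the same $\Delta_2$-average over $M$.
\item[(ii)] There are finitely many formulas $\phi_j(x,f_j)$ over $M$ with the following property. Whenever the first $r$ triples, followed by $(x,x',y)$, are $\Delta_1$-indiscernible over $a$, some $\phi_j(x',f_j)\wedge\neg\phi_j(y,f_j)$ holds.
\end{enumerate}
In (i) we have used \cite[Fact 2.2]{BS}, which applies because an $\aleph_0$-categorical stable theory does not have the finite cover property. The theory {\em has no obstructions} if, for all $\Delta_1$ and $n$, some $\Delta_2$ admits none.

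\begin{proposition}\label{noobs}
If $T$ is $\aleph_0$-categorical and stable, then $T_\sigma$ has no obstructions in this sense.
\end{proposition}

Proof. Whether (ii) holds depends only on the type of $a$ together with the first $r$ triples. There are finitely many such types. For each one for which (ii) holds, fix suitable formulas $\phi_j$; parameters $f_j$ can then be found in any model that realizes the type. Let $\Delta_2$ contain all these formulas. In a sequence satisfying (i), all sufficiently late $b_i'$ and $c_i$ agree on every $\phi_j(x,f_j)$. This contradicts (ii). \qed

So the theories of Theorem~\ref{main} are counterexamples to the sufficiency half of \cite[Theorem 4.7]{BS}. The gap is in the proof that 3) implies 1) in Lemma 4.3 of that paper. The failure of the last clause in the definition of obstruction gives a triple $(b,b',c)$ in which $b'$ and $c$ agree on given formulas. But nothing makes the type of $b'$ the $\sigma$-image of the type of $b$. A repaired definition cannot reduce to the simple obstructions of \cite{BS}, those with $\sigma$ the identity, since our theories have none.

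Two questions remain. The first is whether the new geometry was needed.

\begin{question}
If $T$ is $\aleph_0$-categorical, stable and CM-trivial, must $T_\sigma$ have a model companion?
\end{question}

\begin{question}
Is there an $\aleph_0$-categorical stable theory that is $n$-ample, in the sense of \cite{Pi,Ev}, for every $n$?
\end{question}

\end{document}
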